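\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\uF}{{\underline F}}
\newcommand{\uG}{{\underline G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Socle types of canonically graded compressed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Rossi proved that a compressed Gorenstein local algebra of socle degree at most $4$ is
canonically graded, that is, isomorphic to its associated graded ring. We settle the corresponding
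problem for every embedding dimension $n$ and every socle type $(e_i)$, in characteristic zero.
Let $(h_i)$ be the Hilbert function and $s$ the socle degree. We prove that the \emph{general}
compressed algebra is canonically graded if and only if
$$\sum_i e_i\left(\binom{n+i-2}{i-1}-h_{i-1}\right)\le \frac{(n-1)n(n+2)}{2}.$$
The Gorenstein case is a conjecture of Jelisiejew, in characteristic zero. We also prove that
\emph{all} the compressed algebras of a given socle type are canonically graded if and only if
$s\le 3$, or there are no relations of order less than $s$, or they are Gorenstein with $s=4$.
\end{abstract}

\section{Compressed algebras and their dual generators}

Let $K$ be an algebraically closed field of characteristic zero, $R=K[[x_1,\dots,x_n]]$ and
$P=K[y_1,\dots,y_n]$. We assume $n\ge2$, since every Artin quotient of $K[[x]]$ is graded. The spaces
$R_i$ and $P_i$ of forms of degree $i$ have dimension $r_i=\binom{n+i-1}{i}$. The ring $R$ acts on $P$
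by $x_i\circ G=\partial G/\partial y_i$, and we put $\langle f,G\rangle=(f\circ G)(0)$. By Macaulay's
duality, every Artin quotient of $R$ is $A_\uG=R/\ann(\uG)$ for a finite sequence $\uG$ in $P$, and
the orthogonal of $\ann(\uG)$ is the module $R\circ\uG$. We write $G[i]$ for the component of degree
$i$ of $G$.

Let $(A,\m)$ be such a quotient, of embedding dimension $n$. Its Hilbert function is
$h_i=\dim_K\m^i/\m^{i+1}$. Its socle degree $s$ is the last $i$ with $h_i\neq0$, and its initial degree
$v\ge 2$ is the first $i$ with $h_i<r_i$. Its socle type is the sequence $E=(e_i)$, where $e_i$ is the
dimension of $((0:\m)\cap\m^i)/((0:\m)\cap\m^{i+1})$. We follow the conventions of
\cite{Iar84,ER15}.

\begin{definition}
The algebra $A$ is \emph{compressed} if
$$h_i=\min\Big\{r_i,\ \sum_{j\ge i}e_jr_{j-i}\Big\}\ \text{ for all } i,\qquad
e_{v-1}=\max\Big\{0,\ r_{v-1}-\sum_{j\ge v}e_jr_{j-v+1}\Big\}.$$
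It is \emph{canonically graded} if $A\cong\gr_\m(A)$ as $K$-algebras.
\end{definition}

From now on $E$ is the socle type of a compressed algebra of embedding dimension $n$. It determines
$h$, $s$ and $v$. Let $d_1\ge d_2\ge\cdots$ be the sequence in which each $i$ occurs $e_i$ times. We
denote by $\mathcal G_E$ the open subset of $\prod_aP_{d_a}$ formed by the sequences $\uF$ such that
$A_\uF$ has Hilbert function $h$. A \emph{lifting} of $\uF$ is a sequence $\uG$ with
$\deg(G_a-F_a)<d_a$ for all $a$. The liftings of the elements of $\mathcal G_E$ form an irreducible
variety $\mathcal C_E$.

If $\uG$ lifts $\uF\in\mathcal G_E$, then $\gr_\m(A_\uG)=A_\uF$. Indeed, the module of leading forms of
$R\circ\uG$ contains $R\circ\uF$, and counting the derivatives of degree at least $v$ gives
$\dim_K R\circ\uG\le\sum h_i$. By \cite[Proposition 3.7 and Corollary 3.8]{Iar84}, an algebra is
compressed of socle type $E$ if and only if its associated graded ring is, and in that case the leading
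forms of its dual generators are dual generators of that ring. Thus the compressed algebras of socle
type $E$ are exactly the $A_\uG$ with $\uG\in\mathcal C_E$. The word \emph{general} refers to a dense
open subset of $\mathcal C_E$.

Compressed Gorenstein algebras are canonically graded for $s=3$ and $s=4$, by Elias and Rossi
\cite{ER12,ER15}. The case $s=3$ was extended to level algebras by De Stefani \cite{DeS} and to all
socle types in \cite{ER15}. The latter paper also gives counterexamples with Hilbert functions
$(1,2,3,3,2,1)$ and $(1,3,6,6,2)$, and it ends by raising the question of the general level algebra.
Masuti and Rossi \cite{MR} studied socle degree $4$ without the compressedness assumption.
Jelisiejew \cite{Jel} showed that the general Gorenstein algebra with Hilbert function $(1,2,3,3,2,1)$
is canonically graded. He conjectured, in characteristic different from $2,3,5$, that for $n\ge2$ the
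general Gorenstein algebra is canonically graded exactly when
\begin{equation}\label{list}
s\le4,\qquad\text{or}\qquad s=5,\ n\le6,\qquad\text{or}\qquad s=6,\ n=2,
\end{equation}
and he proved that this condition is necessary.

Our answer for an arbitrary socle type compares the two integers
$$\nu(E)=\sum_ie_i(r_{i-1}-h_{i-1}),\qquad N=nr_2-n=\frac{(n-1)n(n+2)}2 .$$
Theorem \ref{generic} says that the general compressed algebra is canonically graded if and only if
$\nu(E)\le N$. Theorem \ref{all} lists the socle types for which every compressed algebra is
canonically graded. It also shows that two cases of \cite[Theorem 3.2]{ER15} need a correction, see
Example \ref{counter}.

\section{Automorphisms and associated linear maps}

For $k\ge1$ let $D_k$ be the space of derivations $\xi=\sum q_i\,\partial/\partial x_i$ with
$q_i\in R_{k+1}$. The adjoint of $\xi$ is $\xi^*G=\sum y_i(q_i\circ G)$, so that
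$\langle\xi f,G\rangle=\langle f,\xi^*G\rangle$. Given $\uF\in\mathcal G_E$, we put $M=R\circ\uF$ and
define
$$\theta_k:D_k\longrightarrow\bigoplus_aP_{d_a-k}/M_{d_a-k},\qquad\xi\longmapsto(\xi^*F_a)_a .$$
These maps are versions of the matrices $M^{[s-k]}$ of \cite{ER15}. The following criterion adapts to
any socle type the method of \cite{ER15} and \cite{Jel}.

\begin{proposition}\label{criterion}
Let $\uG$ be a lifting of $\uF\in\mathcal G_E$.
\begin{enumerate}
\item[(i)] If $\theta_k$ is surjective for all $k\ge1$, then $A_\uG$ is canonically graded.
\item[(ii)] If $A_\uG$ is canonically graded, then the class of $(G_a[d_a-1])_a$ lies in the image of
$\theta_1$.
\item[(iii)] The target of $\theta_1$ has dimension $\nu(E)$, and the rank of $\theta_1$ is at most $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be an automorphism of $R$ with $\varphi(x_i)=x_i+\xi(x_i)+\text{higher terms}$, where
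$\xi\in D_k$. Its adjoint $\varphi^*$ sends a form $H$ to $H+\xi^*H+\text{lower terms}$, and it sends
the orthogonal of an ideal $J$ to the orthogonal of $\varphi^{-1}(J)$.

(i) Suppose $\deg(G_a-F_a)\le d_a-k$ for all $a$. Write
$G_a[d_a-k]=-\xi^*F_a+\sum_b\sigma_{ab}\circ F_b$, with $\xi\in D_k$ and forms $\sigma_{ab}$ of degree
$d_b-d_a+k$. The polynomials $G'_a=\varphi^*(G_a-\sum_b\sigma_{ab}\circ G_b)$ satisfy
$\deg(G'_a-F_a)<d_a-k$. They generate a submodule of $\varphi^*(R\circ\uG)$ of the same length, so
$A_{\uG'}\cong A_\uG$. After finitely many steps we reach $\uF$.

(ii) Take an isomorphism $A_\uG\to A_\uF$. Composing with a graded automorphism of $A_\uF$, we may
assume that it is the identity on $\m/\m^2$. It then lifts to some $\varphi$ as above, with $k=1$.
Hence $G_a=\varphi^*(H_a)$ with $H_a\in M$. The leading form of $H_a$ is $F_a$, and
$G_a[d_a-1]=\xi^*F_a+H_a[d_a-1]$.

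(iii) The first claim is clear. Let $\eta=\sum x_i\,\partial/\partial x_i$. For $\lambda\in R_1$ we have
$(\lambda\eta)^*F_a=(d_a-1)\lambda\circ F_a\in M$. So $\theta_1$ factors through $D_1/R_1\eta$, which
has dimension $N$.
\end{proof}

We shall work with the transpose of $\theta_1$. Let $T\subset D_1^*$ be the annihilator of $R_1\eta$,
so that $\dim T=N$. For $f\in R_d$ and $F\in P_{d+1}$ define $\mu(f,F)\in D_1^*$ by
$\xi\mapsto\langle\xi f,F\rangle$. It belongs to $T$ if and only if $f\circ F=0$. With $I=\ann(\uF)$,
\begin{equation}\label{dual}
\theta_1\text{ is surjective}\iff\bigoplus_aI_{d_a-1}\to T,\quad(f_a)\mapsto\sum_a\mu(f_a,F_a),
\ \text{ is injective.}
\end{equation}

For $p\in K^n$ put $p^{[j]}=(\sum p_iy_i)^j/j!$. Then $g\circ p^{[j]}=g(p)p^{[j-i]}$ for $g\in R_i$. We
also write $\xi(p)=(q_1(p),\dots,q_n(p))$ and
$$df_p=\sum_i\frac{\partial f}{\partial x_i}(p)\,x_i\in R_1,\qquad
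p^\perp=\{\alpha\in R_1:\alpha(p)=0\}.$$
We identify $D_1^*$ with $R_1\otimes P_2$ by $(\alpha\otimes p^{[2]})(\xi)=\alpha(\xi(p))$. Then $T$ is
the kernel of the map $R_1\otimes P_2\to P_1$ given by $\circ$. For a finite set $Z\subset K^n$,
\begin{equation}\label{points}
\mu\Big(f,\sum_{p\in Z}p^{[d+1]}\Big)=\sum_{p\in Z}df_p\otimes p^{[2]} .
\end{equation}

For $p\ne0$ and a subspace $H\subseteq p^\perp$, let $(p,H)$ be the subscheme of $\mathbb P^{n-1}$
defined by the forms $f$ with $f(p)=0$ and $df_p\in H$. Its length is $n-\dim H$. It is a simple point
if $H=p^\perp$, and the double point $2p$ if $H=0$. We need three known results. The first one extends
the theorem of Alexander and Hirschowitz \cite{AH}.

\begin{theorem}[Brambilla and Ottaviani {\cite[Theorem 1.1]{BO}}]\label{BO}
Let $d\ge3$. A general union of schemes $(p,H)$ of prescribed lengths, with total length $\ell$, imposes
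$\min\{\ell,r_d\}$ conditions on $R_d$. The only exceptions are: $7$ double points for $(n,d)=(5,3)$;
$r_2-1$ double points for $d=4$ and $n=3,4,5$; and $8$ double points together with a scheme of length
$3$ for $(n,d)=(4,4)$.
\end{theorem}

In particular, a scheme is not exceptional if it has a simple point, or at most one double point, or
length less than $r_d$.

\begin{theorem}[Lauze \cite{Lau}]\label{Lauze}
The restriction of $H^0(T_{\mathbb P^{n-1}}(1))$ to a general finite set of points has maximal rank.
\end{theorem}

\begin{theorem}[Rado \cite{Rad}]\label{Rado}
Let $V_1,\dots,V_m$ be subspaces of a vector space and let $k_1,\dots,k_m\ge0$. If
$\dim\sum_{i\in S}V_i\ge\sum_{i\in S}k_i$ for every set $S$ of indices, then one can choose $k_i$
vectors in each $V_i$ so that all the chosen vectors are linearly independent.
\end{theorem}

\begin{corollary}\label{direct}
Let $p_1,\dots,p_m$ be general, and let $H_i\subseteq p_i^\perp$ be general subspaces of prescribed
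dimensions with $\sum\dim H_i\le N$. Then the sum of the subspaces $H_i\otimes p_i^{[2]}$ of $T$ is
direct.
\end{corollary}

\begin{proof}
The Euler sequence gives $H^0(T_{\mathbb P^{n-1}}(1))=D_1/R_1\eta$. By Theorem \ref{Lauze}, the space
$\sum_{i\in S}p_i^\perp\otimes p_i^{[2]}$ has dimension $\min\{(n-1)|S|,N\}$. Now apply Theorem
\ref{Rado}.
\end{proof}

\section{Sums of powers and maximal rank}

The main case is $v=s-1$. In this section we fix $d\ge3$ and $t,c\ge1$ with $tn+c\le r_d$. Later they
will be $s-1$, $e_s$ and $r_{s-1}-h_{s-1}$. Let $X$ be the set of pairs $(\uF;C)$, where
$\uF\in P_{d+1}^t$ and $C\subseteq R_d$ is a subspace of dimension $c$ with $C\circ\uF=0$. Let $X^\circ$
be the open subset where the $tn$ first derivatives of $\uF$ are independent. It is a Grassmann bundle
over a nonempty open subset of $P_{d+1}^t$, hence irreducible. We call a pair \emph{good} if the map
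$$\mu:C^t\to T,\qquad(f_a)\mapsto\sum_a\mu(f_a,F_a)$$
is injective. This is an open condition on $X$.

\begin{proposition}\label{maxrank}
If $tc\le N$, then the general pair in $X^\circ$ is good.
\end{proposition}

It is enough to find one good pair in the closure of $X^\circ$. The first lemma recognizes points of
this closure.

\begin{lemma}\label{limit}
Let $Y$ be a disjoint union of schemes $(p,H)$, of length $\ell\ge t(n-1)$, imposing independent
conditions on $R_d$. If $C\subseteq I(Y)_d$ and each $F_a$ is a linear combination of powers $p^{[d+1]}$
of points of $Y$, then $(\uF;C)$ lies in the closure of $X^\circ$.
\end{lemma}

\begin{proof}
The scheme $(p,H)$ is the flat limit of sets $\{p,p+\eps w_1,p+\eps w_2,\dots\}$, where the $w_i$ give a
basis of its tangent space. Since $Y$ imposes independent conditions, $C$ can be deformed along with
$Y$. So we may assume that $Y$ is reduced. The choices of a reduced $Y$, of $C$ and of the coefficients
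of the $F_a$ form an irreducible family, and it suffices to treat its general member. If $\ell\ge tn$,
this member lies in $X^\circ$, as one sees by supporting the $F_a$ on disjoint sets of $n$ points.

Let $\ell<tn$, and let $V$ be the span of the $p^{[d]}$, $p\in Y$. We claim that for the general member
the map $R_1^t\to V$, $(\lambda_a)\mapsto\sum\lambda_a\circ F_a$, is onto, and that every linear map
from its kernel $L$ to $P_d$ has the form $(\lambda_a)\mapsto\sum\lambda_a\circ G_a$ with
$\uG\in P_{d+1}^t$. These conditions are open. They hold if we split $Y$ into $t$ sets of $n$ or $n-1$
points and support $F_a$ on the $a$-th set, because then $L=\bigoplus_a\ann(F_a)_1$ with summands of
dimension at most one. This proves the claim.

The orthogonal $C^\perp\subseteq P_d$ contains $V$ and has dimension at least $tn$. Choose $\uG$ so that
$L$ maps into $C^\perp$, injectively modulo $V$. For general $\eps$ the first derivatives of
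$\uF+\eps\uG$ are independent, and their span tends to a subspace of $C^\perp$ as $\eps\to0$. Hence $C$
is a limit of subspaces of $\ann(\uF+\eps\uG)_d$.
\end{proof}

Put $u=n-1$ and write
$$c=qu+j,\qquad q\ge0,\quad1\le j\le u .$$
In the next lemma each $F_a$ is a sum of $q+1$ powers. The first $q$ points account for $qu$ dimensions
of $T$. The last one, which may be shared by two of the forms, accounts for the remaining $j$.

\begin{lemma}\label{blocks}
Let $t\ge2$ and $tc\le N$. Partition $\{1,\dots,t\}$ into $k$ blocks of one or two elements, where
blocks of two elements are allowed only if $q\ge1$ and $2j\le u$. Put $j'=j$ if there is such a block,
and $j'=0$ otherwise. Let
$$\ell=\max\{tu,\ tq+kn-tj\}.$$
If $\ell+c+j'\le r_d$, then the closure of $X^\circ$ contains a good pair.
\end{lemma}

\begin{proof}
For each index $a$ take a set $Z_a$ of $q$ general points. For each block $\beta$ take a general point
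$p_\beta$ and a general subspace $H_\beta\subseteq p_\beta^\perp$ of dimension $|\beta|j$. Let $Y$ be the
union of the $Z_a$, of the $(p_\beta,H_\beta)$, and of enough further general points to reach length
$\ell$. For $a\in\beta$ put
$$F_a=p_\beta^{[d+1]}+\sum_{p\in Z_a}p^{[d+1]},$$
and let $C$ be general in $U=I(Y)_d$. By Theorem \ref{BO} and Lemma \ref{limit}, $(\uF;C)$ lies in the
closure of $X^\circ$.

Let $U_a\subseteq U$ consist of the forms singular along $Z_a$. By (\ref{points}) and Corollary
\ref{direct}, a sequence $(f_a)\in C^t$ is in the kernel of $\mu$ if and only if, for each block $\beta$,
\begin{equation}\label{system}
f_a\in U_a\ \text{ for } a\in\beta,\qquad\sum_{a\in\beta}(df_a)_{p_\beta}=0 .
\end{equation}
That (\ref{system}) has only the zero solution is an open condition on $C$. So we may treat each block
separately, with its own choice of $C$.

For $a\in\beta$ the scheme $Y\cup2Z_a\cup2p_\beta$ has length $\ell+qu+|\beta|j\le r_d$. It has a simple
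point if $q\ge1$, and only one double point if $q=0$. By Theorem \ref{BO}, taking differentials gives a
surjection
$$U\longrightarrow H_\beta\oplus\bigoplus_{p\in Z_a}p^\perp .$$
If $\beta=\{a\}$, the target has dimension $c$, and a general $C$ maps isomorphically onto it.

Let $\beta=\{a,b\}$. Then $U_a$ and $U_b$ have codimension $c-j$ in $U$, and each of them maps onto
$H_\beta$. Enlarge $Y\cup2Z_a$ by $j$ general conditions at a point of $Z_b$. The resulting scheme has
length $\ell+c<r_d$, so it imposes independent conditions. Hence $U_a\cap U_b$ has codimension at least
$j$ in $U_a$, and likewise in $U_b$. Therefore general subspaces $C_a\subseteq U_a$ and
$C_b\subseteq U_b$ of dimension $j$ satisfy $C_a\cap U_b=C_b\cap U_a=0$, and their images in $H_\beta$
are complementary. Since $2j\le c$, we can take $C$ general among the subspaces containing
$C_a\oplus C_b$. Then $C\cap U_a=C_a$ and $C\cap U_b=C_b$, so (\ref{system}) forces $f_a=f_b=0$.
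\end{proof}

For small $t$ there may be too few forms vanishing at all these points, and we argue differently.

\begin{lemma}\label{small}
Proposition \ref{maxrank} holds if $t=1$, if $(d,t)=(3,2)$, and if $(d,t)=(3,3)$ and $n\ge6$.
\end{lemma}

\begin{proof}
Take disjoint sets $Z_a$ of general vectors of $K^n$ with $n\le|Z_a|\le r_2$, and put
$F_a=\sum_{p\in Z_a}p^{[d+1]}$. The first derivatives of $\uF$ are independent, as one sees by
specializing all but $n$ vectors of each $Z_a$ to zero. Let $C$ be general in $U=\ann(\uF)_d$, which has
dimension $r_d-tn$. Let $Q_a\subseteq P_2$ be the span of the $p^{[2]}$, $p\in Z_a$. The space
$T_a=T\cap(R_1\otimes Q_a)$ has dimension $n(|Z_a|-1)$. By (\ref{points}), $\mu_a=\mu(-,F_a)$ maps $U$
to $T_a$, and its kernel $U_a$ consists of the forms of $U$ which are singular along $Z_a$.

If $t=1$, take $|Z_1|=r_2$. By Theorem \ref{BO} the map $\mu(-,F_1):R_d\to R_1\otimes P_2$ is injective
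or surjective. The preimage of $T$ is $U$. So $U\to T$ is injective or surjective, and it is injective
on $C$.

Now let $d=3$ and $t\ge2$. Specialize all but $n$ vectors of each $Z_b$, $b\ne a$, to zero. The
condition $f\circ F_b=0$ becomes the vanishing of $f$ at $n$ general points, so Theorem \ref{BO} gives
$\dim U_a\le\max\{0,r_3-n|Z_a|-(t-1)n\}$. It follows that $\mu_a:U\to T_a$ has maximal rank, and so does
$\mu_a:C\to T_a$.

If $t=2$, then $n\ge3$, and we take sets of sizes $\lfloor r_2/2\rfloor$ and $\lceil r_2/2\rceil$. Then
$Q_1\cap Q_2=0$ and $\dim T_a\ge n(r_2-3)/2\ge r_3-2n\ge c$. Hence the pair is good.

If $t=3$, then $r_2$ is of the form $3m+1$ or $3m$, with $m>n$.

\smallskip\noindent\emph{Case $r_2=3m+1$.}
Take $|Z_a|=m+1$. Then $\dim T_a=nm=N/3\ge c$, so we only have to show that $T_1+T_2+T_3$ is direct. It
suffices to do this for one choice of the $Z_a$ in which each $Z_a$ spans $K^n$ and $\dim Q_a=m+1$.

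Let each $Z_a$ contain an orthonormal basis. Then each $Q_a$ contains $\rho=\sum y_i^2$. Since $\rho$ is
nondegenerate, $T$ injects into $R_1\otimes(P_2/K\rho)$. So it is enough that the spaces $Q_a/K\rho$ be
independent. Their dimensions add up to $r_2-1$ and the remaining vectors can be taken general, so it
suffices to check this for the three bases.

View $P_2$ as the space of symmetric matrices. The standard basis gives the space $\Delta$ of diagonal
matrices. Move this basis along a curve in the orthogonal group with tangent vector a skew matrix $S$.
To first order, $\operatorname{diag}(\delta_i)$ acquires the off-diagonal entries
$S_{ik}(\delta_k-\delta_i)$. If the support of $S$ is a spanning tree on $\{1,\dots,n\}$, these entries
vanish only on $K\rho$. For $n\ge4$ the complete graph has two spanning trees without common edges. The
standard basis and its two corresponding deformations have the required property.

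\smallskip\noindent\emph{Case $r_2=3m$.}
Take $|Z_a|=m$ and put $Z=\bigcup Z_a$. Then $P_2=\bigoplus Q_a$. If $c\le n(m-1)$ the pair is good, so
assume $c>n(m-1)$. The image of $\mu$ is $\bigoplus T_a$, of codimension $2n$ in $T$. Its kernel is
$\bigoplus(C\cap U_a)$, of dimension at most $2n$ because $3c\le N$.

For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in R_1^3$ there is a unique $\xi\in D_1$ such that
$\xi-\lambda_a\eta$ vanishes on $Z_a$ for each $a$. This identifies the dual of the cokernel of $\mu$
with the quotient $L$ of $R_1^3$ by the diagonal. Deform $F_a$ to $F_a+\eps G_a$, where
$G_a=\sum_{p\in Z\setminus Z_a}\gamma_{a,p}\,p^{[4]}$, and deform $C$ so as to stay in $X^\circ$. In the
$a$-th summand of $\mu$ we may replace $\xi$ by $\xi-\lambda_a\eta$. Hence the derivative of $\mu$ at
$\eps=0$ induces on $\ker\mu\times L$ the pairing
$$\Phi_\gamma(f,\lambda)=\sum_a\langle(\xi-\lambda_a\eta)f_a,G_a\rangle
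=3\sum_{a\neq b}\ \sum_{p\in Z_b}\gamma_{a,p}\,(\lambda_b-\lambda_a)(p)\,f_a(p).$$
If its left kernel is zero, the deformed pair is good for general $\eps$.

Suppose that, for general $Z$, $C$ and $\gamma$, the left kernel contains some $f\ne0$. Then the right
kernel $L'$ is nonzero. The space of choices is irreducible and is stable under permutations of the
three indices. So if $L'$ were contained in one of the subspaces $\lambda_a=\lambda_b$, it would be
contained in all three, and it would be zero. We can therefore pick $\lambda\in L'$ with three distinct
entries.

At a point of maximal rank of a linear family of pairings, every member of the family vanishes on the
product of the two kernels. Thus $(\lambda_b-\lambda_a)(p)f_a(p)=0$ for $p\in Z_b$ and $b\ne a$. So
$f_a$ is nonzero at no more than $n-1$ points of $Z_b$. But $f_a\circ F_b=0$ means
$\sum_{p\in Z_b}f_a(p)p=0$, and any $n$ vectors of $Z_b$ are independent. Hence $f_a$ vanishes on
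$Z\cup2Z_a$. This scheme has length $m(n+2)=r_3$, so $f_a=0$ by Theorem \ref{BO}. This contradicts
$f\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maxrank}]
Goodness passes to subspaces of $C$, so we may assume $c=\min\{\lfloor N/t\rfloor,r_d-tn\}$. In the
cases not covered by Lemma \ref{small} we verify the inequality $\ell+c+j'\le r_d$ of Lemma
\ref{blocks}. If $q\le j$, blocks of one element give $\ell\le tn$, which is enough. So let $q>j$, and in
particular $c>2u$. Put $\omega=N/u=n(n+2)/2$, and note that $tq<\omega$.

\smallskip\noindent\emph{Case $d\ge4$, $t\ge2$.}
For $n=2$ we have $c\le2=2u$, which is excluded. For $n=3$ the pair $(t,c)$ is $(2,7)$ or $(3,5)$. With
one block of two elements we get $\ell=7$ and $\ell=9$ respectively, and in both cases
$\ell+c+j'=15=r_4$. For $n\ge4$ use blocks of one element. From $(t-2)(c-2u)\ge0$ we get
$tu+c\le N/2+2u$. Therefore
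$$\ell+c\le tq+tu+c<\omega+N/2+2u\le r_4+1,$$
where the last inequality follows from $r_4-\omega-N/2=\omega(n+1)(n-3)/12$.

\smallskip\noindent\emph{Case $d=3$, $t\ge3$.}
For $t=3$ and $n=3,4,5$ we have $c=1,8,20$, and $q\le j$. So let $t\ge4$. If $2j>u$, use blocks of one
element. If $2j\le u$, use $k=\lceil t/2\rceil$ blocks. Then $tq+kn-tj+j'$ is at most
$$tq+tn/2,\qquad\text{respectively}\qquad tq+(t+1)n/2-(t-1).$$
If $t\ge n+2$, then $q<n/2$ and $j'\le t$. Hence $\ell+j'\le tn$, which is enough.

If $4\le t\le n+1$, then also $tu+j'\le\omega+(t+1)n/2$, and so
$$\ell+c+j'\le\omega+(t+1)n/2+N/t .$$
The right side is convex in $t$. Suppose $n\ge10$. At $t=n+1$ it is less than $3\omega\le r_3$. At $t=4$
it is at most $r_3$, because $r_3-\omega-N/4=n(n+2)(n-5)/24\ge5n/2$. For $n\le9$, the following table
lists all the cases with $4\le t\le n+1$ and $q>j$.
$$
\begin{array}{c|cccc|ccc|ccccc}
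n&\multicolumn{4}{c|}{7\quad(r_3=84)}&\multicolumn{3}{c|}{8\quad(r_3=120)}&
\multicolumn{5}{c}{9\quad(r_3=165)}\\ \hline
t&4&5&6&7&4&6&9&4&5&6&8&9\\
c&47&37&31&27&70&46&31&99&79&66&49&44\\
q&7&6&5&4&9&6&4&12&9&8&6&5\\
j&5&1&1&3&7&4&3&3&7&2&1&4\\
k&4&3&3&4&4&6&5&2&5&3&4&5\\ \hline
\ell+c+j'&83&84&77&72&110&106&97&156&134&131&126&120
\end{array}
$$
The inequality holds in each of them.
\end{proof}

We shall also need finitely many socle types with $v=s-2$.

\begin{proposition}\label{sporadic}
Assume $s=5$, $v=3$, $e_5=1$, $e_4\ge1$ and $\nu(E)\le N$. Then $\theta_1$ is surjective for the general
element of $\mathcal G_E$.
\end{proposition}

\begin{proof}
Put $e=e_4$, $b=r_3-h_3\ge1$ and $\delta=nr_2-r_4=r_2(n-1)(6-n)/12$. The hypotheses give
$en+b\le r_3-r_2$ and $e(b-1)\le\delta$. Hence $n=3,4,5,6$, with $\delta=3,5,5,0$. The possibilities are:
$e=b=1$ for $n=3$; $e=1$, $b\le6$ or $e=2$, $b\le2$ for $n=4$; $e\le3$, $eb\le6$ for $n=5$; and $e\le5$,
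$b=1$ for $n=6$. In particular $b\le2u$, and $eb\le\delta+1$ when $n\le5$.

Consider the data $(F,\uG,B)$, where $F\in P_5$, $\uG\in P_4^e$, and $B\subseteq R_3$ is a subspace of
dimension $b$ which annihilates $F$ and $\uG$. Those for which $R_2\circ F+R_1\circ\uG$ has dimension
$r_2+en$ form an irreducible variety $X'$. It is dominated by $\mathcal G_E$, with $B=I_3$. By
(\ref{dual}), it suffices to find a point in the closure of $X'$ at which $\uG$ and the first
derivatives of $F$ are independent, and at which the equation
\begin{equation}\label{relation}
\mu(g,F)+\sum_i\mu(f_i,G_i)=0,\qquad g\in\ann(F,\uG)_4,\quad f_i\in B,
\end{equation}
has only the zero solution.

Let $Z$ consist of $r_2-1$ general vectors if $n\le5$, and of $r_2=21$ general vectors if $n=6$. For
$i=1,\dots,e$ let $Z_i$ consist of $\lceil b/u\rceil$ general vectors $z$. Take general nonzero
subspaces $H_z\subseteq z^\perp$ with $\sum_{z\in Z_i}\dim H_z=b$. The schemes $(z,H_z)$, $z\in Z_i$,
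have total length at most $n$. Let $Y$ be the union of $Z$, of all the $(z,H_z)$, and of enough general
points to reach length $r_2+en$. Put
$$F=\sum_{p\in Z}p^{[5]},\qquad G_i=\sum_{z\in Z_i}z^{[4]},$$
and let $B$ be general in $I(Y)_3$. The $G_i$ and the first derivatives of $F$ are independent. Deform
$Y$ to a reduced scheme as in Lemma \ref{limit}, and give $F$ and $\uG$ general coefficients on its
points. This shows that $(F,\uG,B)$ lies in the closure of $X'$. By Theorem \ref{BO} for $Y\cup2Z_i$,
taking differentials gives an isomorphism $B\to\bigoplus_{z\in Z_i}H_z$ for each $i$.

We claim that there is a subspace $\Lambda\subseteq D_1$, with $\xi^*F$ in the span of $\uG$ for all
$\xi\in\Lambda$, such that $\bigoplus_zH_z\otimes z^{[2]}\to\Lambda^*$ is injective. Granting this,
restrict (\ref{relation}) to $\Lambda$. The first term vanishes, so all the $f_i$ are zero. Then $g$ is
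singular along $Z$. For $n=6$, Theorem \ref{BO} gives $g=0$. For $n\le5$, let $Q$ be the quadric through
$Z$. The quartics singular along $Z$ are the multiples of $Q^2$, since by Theorem \ref{BO} none of them
passes through a further general point. As $\langle Q^2,G_1\rangle=\sum_{z\in Z_1}Q(z)^2\ne0$, again
$g=0$. It remains to prove the claim.

\smallskip\noindent\emph{Case $n\le5$.}
Take $\Lambda=\{\xi:\xi^*F=0\}$. By the above, the image of $\xi\mapsto\xi^*F$ has codimension one in
$P_4$, so $\dim\Lambda=\delta+1$. The space $\Lambda$ contains the space $\Lambda_0=Q\cdot K^n$ of the
fields vanishing on $Z$, with codimension $\delta+1-n\le n-2$. In particular $\Lambda\to K^n/Kz$ is onto
for general $z$. Since $eb\le\dim\Lambda$, by Theorem \ref{Rado} it is enough to show that
$\Lambda\to K^n/Kz\oplus K^n/Kz'$ is injective for general $z,z'$.

Fix $p\in Z$. The scheme $2(Z\setminus p)\cup p$ has length less than $r_4$, so it imposes independent
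conditions on quartics. Hence a field $\xi\in\Lambda$ with $\xi(p)\in Kp$ lies in $\Lambda_0$. Let the
$\xi_i$ lift a basis of $\Lambda/\Lambda_0$. Then the $\xi_i(p)$, $p$ and $z$ are independent.
Subtracting elements of $\Lambda_0$, we arrange that $\xi_i(z)=0$, without changing $\xi_i(p)$. For
general $z'$ the vectors $\xi_i(z')$, $z'$ and $z$ are still independent. Now let
$\xi=\sum a_i\xi_i+Qw$ with $w\in K^n$. If $\xi(z)\in Kz$, then $w\in Kz$. If also $\xi(z')\in Kz'$, then
$w$ and all the $a_i$ vanish.

\smallskip\noindent\emph{Case $n=6$.}
Here $\xi\mapsto\xi^*F=\sum_{p\in Z}\xi(p)^{[1]}p^{[3]}$ is an isomorphism $D_1\to P_4$. Let $\xi_z$ be
the preimage of $z^{[4]}$. Write $Z_i=\{z_i\}$, and let $\Lambda$ be the span of the $\xi_{z_i}$. For
$p\in Z$ let $Q_p$ be the quadric with value $1$ at $p$ and $0$ on $Z\setminus p$. If $z=p+\eps w$, then
$\xi_z=Q_p\cdot(p/4+\eps w)$ modulo $\eps^2$. Hence
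$\xi_z(z)\wedge z=-\frac34\eps\,p\wedge w$ modulo $\eps^2$, and $\xi_z(z)\notin Kz$ for general $z$.
Moreover the fields $\xi_z$ span $D_1$. Since $e\le5$, it follows that for each $i$ the vectors
$\xi_{z_1}(z_i),\dots,\xi_{z_e}(z_i)$ are independent modulo $z_i$. So each $z_i^\perp\otimes z_i^{[2]}$
maps onto $\Lambda^*$, which has dimension $e$, and general lines $H_{z_i}$ have independent images.
\end{proof}

\section{Canonically graded compressed algebras}

\begin{theorem}\label{generic}
The general compressed algebra of embedding dimension $n$ and socle type $E$ is canonically graded if and
only if
$$\sum_ie_i(r_{i-1}-h_{i-1})\le\frac{(n-1)n(n+2)}2 .$$
If the inequality fails, the canonically graded algebras lie in a proper closed subset of
$\mathcal C_E$.
\end{theorem}

\begin{proof}
Suppose $\nu(E)>N$. By Proposition \ref{criterion} (iii), $\theta_1$ is never surjective. Over the open
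subset of $\mathcal G_E$ where its rank is largest, the condition in Proposition \ref{criterion} (ii)
defines a proper closed subset. This proves the last assertion.

Suppose $\nu(E)\le N$. We show that all the $\theta_k$ are surjective for general $\uF\in\mathcal G_E$,
and conclude by Proposition \ref{criterion} (i). The target of $\theta_k$ is zero for $k>s-v$, so we may
assume $v<s$. Put $d=s-1$, $t=e_s$, $e=e_{s-1}$ and $c=r_d-h_d=r_d-tn-e$.

If $s=3$, then $v=2$, and the first derivatives of the cubics $F_1,\dots,F_t$ are independent. Dually,
the map $R_2\to P_1^t$, $g\mapsto(g\circ F_a)$, is onto. Hence $\theta_1$ is surjective for every
$\uF\in\mathcal G_E$.

If $s\ge4$ and $v=s-1$, then $\nu(E)=tc$. The map $\mathcal G_E\to X^\circ$,
$\uF\mapsto(F_1,\dots,F_t;\ann(\uF)_d)$, is dominant. So $\theta_1$ is surjective for general $\uF$, by
Proposition \ref{maxrank} and (\ref{dual}).

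There remains the case $s\ge4$, $v\le s-2$. Since $h_2=r_2$, we have $v\ge3$ and $d\ge4$. From
$tr_2+en\le h_{d-1}<r_{d-1}$ we get $tn+e<2r_{d-1}/(n+1)$. Both $r_d-r_{d-1}$ and $r_{d-1}$ are
nondecreasing in $d$, so
$$c>r_d-\frac{2r_{d-1}}{n+1}\ge r_4-\frac{2r_3}{n+1}=\frac N2+\frac{(n-1)^2r_3}{4(n+1)} .$$
As $tc\le\nu(E)\le N$, this forces $t=1$. Then $N\ge\nu(E)\ge c+e=r_d-n$, that is, $r_d\le nr_2$. Since
$r_4=r_2(n+2)(n+3)/12$ and $r_5=r_4(n+4)/5$, either $s=5$ and $n\le6$, or $s=6$ and $n=2$.

In both cases $R_3\circ F_1=P_{s-3}$ for general $F_1$. Hence $v=s-2$, and $\theta_2$ is surjective
because $P_1\cdot P_{s-3}=P_{s-2}$. If $e=0$, then $\theta_1$ is surjective by Proposition
\ref{maxrank} with $t=1$ and $c=r_d-n$. If $e\ge1$, the inequality $r_2+en<r_{d-1}$ excludes $n=2$. So
$s=5$, and Proposition \ref{sporadic} applies.
\end{proof}

\begin{corollary}\label{level}
The general compressed level algebra of embedding dimension $n$, socle degree $s$ and type $t$ is
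canonically graded if and only if $t(r_{s-1}-tn)\le N$. For $t=1$ this happens exactly in the cases
(\ref{list}). Thus Jelisiejew's conjecture holds in characteristic zero.
\end{corollary}

\begin{proof}
Here $\nu(E)=t\max\{0,r_{s-1}-tn\}$. For $t=1$ the condition is $r_{s-1}\le nr_2$. It always holds for
$s\le4$, and it was solved for $s\ge5$ in the previous proof.
\end{proof}

We now pass from the general algebra to all of them. The sufficiency of (1) and (2) below is due to
\cite{ER12,DeS,ER15}, and that of (3) is immediate. The new part is that there are no other cases.

\begin{theorem}\label{all}
Every compressed algebra of embedding dimension $n$ and socle type $E$ is canonically graded if and only
if one of the following holds:
\begin{enumerate}
\item[(1)] $s\le3$;
\item[(2)] $s=4$ and $\sum e_i=1$;
\item[(3)] $h_{s-1}=r_{s-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v\ge s$, which covers (3) and $s\le2$, all the $\theta_k$ have zero target. The case $s=3$, $v=2$ was
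treated in the proof of Theorem \ref{generic}. In case (2) we have $v=3$ and $R_2\circ F_1=P_2$, so
$\theta_1$ is surjective. Thus the conditions are sufficient.

Assume that none of them holds, and put $d=s-1\ge3$. We shall find $\uF\in\mathcal G_E$ and a nonzero
$f\in\ann(\uF)_d$ whose partial derivatives all annihilate $F_1$. Then $\mu(f,F_1)=0$, so $\theta_1$ is
not surjective. By Proposition \ref{criterion} (ii), some lifting of $\uF$ is not canonically graded.

Suppose first that $\sigma=n(d-2)\ge s$. Take
$$f=\sum_i x_i^d,\qquad F_1=(x_1+\dots+x_n)^{\sigma-s}\circ(y_1\cdots y_n)^{d-2}.$$
Each $x_i^{d-1}$ annihilates $F_1$. Let $(b_i)$ be the Hilbert function of
$R/(x_1^{d-1},\dots,x_n^{d-1})$. In this ring, multiplication by any power of $x_1+\dots+x_n$ has maximal
rank in each degree \cite{Sta}. Hence $A_{F_1}$ has Hilbert function $\min\{b_i,b_{s-i}\}$. If $d\ge4$,
then $b_i=r_i$ for $i\le s-3$, and $b_{s-2}=r_{s-2}-n\ge r_2$ (note that $d\ge5$ when $n=2$). So
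$A_{F_1}$ is compressed. If $d=3$, then $n\ge4$ and the Hilbert function is $(1,n,r_2-n,n,1)$.

Let $\Omega_j=\{H\in P_j:f\circ H=0\}$. For a subspace $V\subseteq\Omega_j$, an integer $0\le k<d$ and a
general $H\in\Omega_{j+k}$, we have
\begin{equation}\label{greedy}
\dim(V+R_k\circ H)=\min\{\dim V+r_k,\ \dim\Omega_j\}.
\end{equation}
Indeed, $f$ is reduced, so the $p^{[j]}$ with $f(p)=0$ span $\Omega_j$. Choose
$\min\{r_k,\dim\Omega_j/V\}$ of them which are independent modulo $V$ and whose points impose independent
conditions on $R_k$. The second requirement is automatic for $n=2$. For $n\ge3$ it holds for general
points, because $f$ is irreducible of degree greater than $k$. Then $H=\sum p^{[j+k]}$ satisfies
(\ref{greedy}).

Now choose $F_2,F_3,\dots$ successively, with $F_a$ general in $\Omega_{d_a}$. We have $\Omega_j=P_j$ for
$j<d$, and $\dim\Omega_d=r_d-1\ge h_d$. By (\ref{greedy}), $R\circ\uF$ has dimension $h_j$ in each degree
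$2\le j\le d$. For $d=3$ and $j=2$ we use here that (2) fails: there is a second generator, of degree at
least $3$, and it supplies the $n$ missing quadrics. The degrees $0$, $1$ and $s$ follow from the degrees
$2$ and $d$. So $\uF\in\mathcal G_E$.

The inequality $\sigma\ge s$ fails only for $(n,s)=(2,4),(2,5),(3,4)$.

For $(n,s)=(2,4)$ the only socle type left is $e_4=e_3=1$. Take $f=x_2^3$ and $\uF=(y_1^3y_2,\,y_1y_2^2)$.

For $(n,s)=(2,5)$ the triple $(e_5,e_4,e_3)$ is one of $(1,0,0)$, $(1,0,1)$, $(1,1,0)$, $(1,2,0)$,
$(2,0,0)$. Take $f=x_2^4$ and, respectively,
$$\uF=(y_1^3y_2^2),\quad(y_1^3y_2^2,\,y_2^3),\quad(y_1^3y_2^2,\,y_1y_2^3),\quad
(y_1^3y_2^2,\,y_1y_2^3,\,y_1^4),\quad(y_1^4y_2,\,y_1^2y_2^3).$$

For $(n,s)=(3,4)$ we have $3e_4+e_3\le9$. Take $f=x_1x_2x_3$ and the first $e_4$ of the quartics
$$y_1^4+y_2^4+y_3^4,\qquad y_1^3y_2+y_2^3y_3+y_3^3y_1,\qquad y_1^3y_3+y_2^3y_1+y_3^3y_2 .$$
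Add $e_3$ cubics which are annihilated by $f$ and independent modulo the derivatives of the chosen
quartics. If $e_4=1$, let the first of them be $y_1^2y_2+y_2^2y_3+y_3^2y_1$, so that all the quadrics are
generated.
\end{proof}

Parts (2) and (3) of \cite[Theorem 3.2]{ER15}, as stated in the arXiv version, assert that a compressed
algebra with $s=4$ is canonically graded whenever $e_4=1$ or $n=2$. By Theorem \ref{all}, the socle types
with $e_4=1$ and $0<e_3<r_3-n$ have to be excluded. The smallest case can be checked directly.

\begin{example}\label{counter}
Let $n=2$, $G=y_1^3y_2+y_2^3$ and $A=R/\ann(G,\,y_1y_2^2)$. This algebra is compressed, with $e_3=e_4=1$
and Hilbert function $(1,2,3,3,1)$. The only cubic relation of $\gr_\m(A)$ is $x_2^3$. If $A$ were
canonically graded, it would contain an element $z=x_2+g$ with $g\in\m^2$ and $z^3=0$. But
$z^3=x_2^3+3x_2^2g$ modulo $\m^5$, and $x_2^2g\circ G=0$. Hence $z^3\circ G=6\neq0$.
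\end{example}

\begin{remark}
The closing remark of \cite{ER15} suggests that, outside the range treated there, the general level
algebra is not canonically graded. Corollary \ref{level} determines all the exceptions. For instance, for
$s=4$ the general level algebra of type $2$ is canonically graded for every $n$, although by Theorem
\ref{all} some compressed ones are not as soon as $n\ge3$. For $s=4$ and type $3$, the general algebra is
canonically graded exactly when $n\le7$.

We have used characteristic zero throughout, in particular through Theorem \ref{BO}. The
positive characteristic part of Jelisiejew's conjecture is not treated here.
\end{remark}

\end{document}
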